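\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{setting}{Setting}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\Var}{Var}

\title[A short proof of fluctuation bounds for random surfaces]{A short proof of the Magazinov--Peled bounds on random surface fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magazinov and Peled studied random surfaces of $\nabla\varphi$ type on the discrete torus, with an even convex potential whose second derivative is positive almost everywhere. They proved that the variance is at most logarithmic in dimension two and is bounded in higher dimensions. We give a short proof of their theorem directly from the Pr\'ekopa--Leindler inequality.

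The symmetry $\varphi\mapsto-\varphi$ takes the place of both reflection positivity and the quantitative analysis of log-concave marginals. A planar Peierls argument takes the place of isoperimetry, in every dimension. The same proof applies in a box with zero boundary values.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to prove the main theorem of Magazinov and Peled~\cite{MP22} by elementary means. We first state the concentration inequality that we use, and then the results on random surfaces.

\subsection{Concentration for even log-concave distributions}

A function is log-concave if it has the form $\exp(-f)$, with $f$ convex and taking values in $(-\infty,\infty]$. When $f$ is also even, the variance of a linear function is controlled by the midpoint convexity of $f$ at typical points.

\begin{prop}\label{prop:concentration}
Let $X$ be a random vector in $\R^n$ with an even log-concave density $\exp(-f)$. Let $\eta\in\R^n$ and $t>0$. Suppose that a Borel set $A$ satisfies $\P(X\in A)\ge\frac78$ and
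\begin{equation}\label{eq:midpoint}
  \tfrac12\bigl(f(x+y)+f(x-y)\bigr)\ge f(x)+3
  \qquad\text{whenever $x\in A$ and $\langle\eta,y\rangle\ge t$}.
\end{equation}
Then $\Var(\langle\eta,X\rangle)\le 6t^2$.
\end{prop}

Our proofs quote one result from the literature~\cite{L72,P73}; see also~\cite[Theorem 7.1.2]{S14}.

\begin{thm*}[Pr\'ekopa--Leindler inequality]
Suppose that $0<\lambda<1$ and that integrable functions $F,F_1,F_2:\R^n\to[0,\infty)$ obey $F((1-\lambda)x+\lambda y)\ge F_1(x)^{1-\lambda}F_2(y)^\lambda$ for all $x,y$. Then
\[
  \int F\ge\Bigl(\int F_1\Bigr)^{1-\lambda}\Bigl(\int F_2\Bigr)^{\lambda}.
\]
\end{thm*}

\subsection{Fluctuations of random surfaces}

Throughout, the potential $U:\R\to(-\infty,\infty]$ satisfies
\begin{equation}\label{eq:assumption}
  \text{$U$ is even and convex, and $U''>0$ almost everywhere on $\{U<\infty\}$}.
\end{equation}
As in~\cite{MP22}, $U''(s)$ is defined through the second-order Taylor expansion at $s$. The interval $\{U<\infty\}$ is understood to have positive length, since otherwise the model is undefined. Being even, convex and non-constant, $U$ grows at least linearly, so $\exp(-U)$ is integrable.

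Let $G$ be a finite connected graph and let $\varnothing\ne V_0\subsetneq V(G)$. Orient the edges arbitrarily, write $\nabla_e\varphi:=\varphi(x)-\varphi(y)$ for $e=(x,y)$, and set
\[
  \Omega:=\{\varphi:V(G)\to\R\ :\ \varphi|_{V_0}\equiv0\},
  \qquad H(\varphi):=\sum_{e\in E(G)}U(\nabla_e\varphi).
\]
The \emph{random surface} on $(G,V_0)$ is the random element $\varphi$ of $\Omega$ whose Lebesgue density is proportional to $\exp(-H)$. This density is even and log-concave. We consider two choices of $(G,V_0)$.

\begin{setting}\label{set:torus}
$G$ is the nearest-neighbor torus $\T_{2L}^d=(\Z/2L\Z)^d$, with vertices labeled by $\{-L+1,\dots,L\}^d$, and $V_0=\{\zero\}$.
\end{setting}

\begin{setting}\label{set:box}
$G$ is the nearest-neighbor box $\Lambda_L^d=\{1,\dots,L\}^d$, and $V_0$ consists of the vertices having a coordinate equal to $1$ or $L$.
\end{setting}

For $R\ge1$ put
\[
  \rho_d(R):=\begin{cases}\log(1+R)&d=2,\\ 1&d\ge3.\end{cases}
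\]

\begin{thm}[Magazinov--Peled~\cite{MP22}]\label{thm:main}
Let $d\ge2$ and let $U$ satisfy~\eqref{eq:assumption}. There is $C=C(d,U)$ such that in Setting~\ref{set:torus}, for every $L\ge2$ and every vertex $v\ne\zero$,
\[
  \Var(\varphi(v))\le C\rho_d(\|v\|_1).
\]
\end{thm}

Our proof does not use periodicity, so it also gives the following.

\begin{thm}\label{thm:box}
Let $d\ge2$ and let $U$ satisfy~\eqref{eq:assumption}. There is $C=C(d,U)$ such that in Setting~\ref{set:box}, for every $L\ge3$ and every vertex $v$ at graph distance $R\ge1$ from $V_0$,
\[
  \Var(\varphi(v))\le C\rho_d(R).
\]
\end{thm}

\subsection{Discussion and background}

Variance bounds of this order go back to Brascamp, Lieb and Lebowitz~\cite{BLL75}, whose main case was $\inf U''>0$. Theorem~\ref{thm:main} settled, among others, the case $U(x)=x^4$ which they had singled out. Later work treats different classes of potentials. Dario~\cite{D23} uses the Helffer--Sj\"ostrand representation and heat kernel estimates on the torus, for convex $C^2$ potentials with $U''(x)$ comparable to a positive power of $|x|$ at infinity. Sellke~\cite{Se24} and Buchholz, Cotar and Schweiger~\cite{BCS26} use mixture representations. They allow non-convex potentials but require $U'(x)\ge cx$ for small $x>0$, which excludes $x^4$. None of these classes contains the class~\eqref{eq:assumption}.

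We keep the plan of~\cite{MP22}. One singles out the edges $e$ for which $U$ is quantitatively convex at $\nabla_e\varphi$, shows that they form a very supercritical percolation, bounds the effective resistance of this percolation, and concludes with the Pr\'ekopa--Leindler inequality. Our contribution is a shorter argument for each of these three steps.

\emph{Sparsity of the remaining edges.} In~\cite{MP22} this rests on reflection positivity, through the chessboard estimate, and on a lower bound for the partition function. We derive it from the fact that an even log-concave marginal decreases along rays, a case of Anderson's inequality~\cite{A55}. The result, Lemma~\ref{lem:gradients}, holds on any graph of bounded degree. For convex potentials it supplies the estimate in the box that was left open in~\cite{MP22}. Cohen-Alloro and Peled~\cite{CAP20} earlier used a cluster algorithm to obtain such an estimate for the nearly extremal gradients of Lipschitz surfaces.

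\emph{Effective resistance.} The argument of~\cite{MP22} combines the Bollob\'as--Leader isoperimetric inequality, the connectivity of boundaries in $\Z^d$, a Peierls count of these boundaries, and a multiscale energy estimate in the style of Benjamini and Kozma~\cite{BK05}. We retain only the Peierls count, and only in the plane, where boundaries are paths. Higher dimensions follow by averaging over a family of planar sheets. This is a variant of the classical method of random paths~\cite[Chapter 2]{LP16}.

\emph{Concentration.} Magazinov and Peled apply the Pr\'ekopa--Leindler inequality on parallel hyperplanes and then study the resulting one-dimensional density. We apply it on two opposite half-spaces, which by evenness gives a tail bound at once. Deducing concentration from the midpoints of two separated sets is a classical idea; see Maurey~\cite{M91} and Arias-de-Reyna, Ball and Villa~\cite{ABV98}. A similar passage from midpoint estimates for an even log-concave density to moment bounds appears in~\cite[Section 3]{O26}, for Lipschitz surfaces on the triangular lattice.

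The other results of~\cite{MP22}, on densities that need not be even and on tail probabilities for $U(x)=|x|^p+x^2$, are neither used nor reproved here.

\subsection{Reader's guide}

Section~\ref{sec:logconcave} proves Proposition~\ref{prop:concentration} and the form of Anderson's inequality that we need. Section~\ref{sec:prelim} contains the resistance bound (Lemma~\ref{lem:energy}) and the sparsity bound (Lemma~\ref{lem:gradients}), which are independent of each other. Section~\ref{sec:proofs} combines them to prove both theorems.

\section{Proofs of the inequalities for even log-concave functions}\label{sec:logconcave}

\subsection{The concentration inequality}

\begin{proof}[Proof of Proposition~\ref{prop:concentration}]
We may assume that $\eta\ne0$. Set $q(s):=\P(\langle\eta,X\rangle\ge s)$. By~\eqref{eq:midpoint} and the convexity of $f$, the Pr\'ekopa--Leindler inequality applies with $\lambda=\frac12$ to
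\[
  F_1:=e^{-f}\one_{\{\langle\eta,\cdot\rangle\ge t\}},\qquad
  F_2:=e^{-f}\one_{\{\langle\eta,\cdot\rangle\le -t\}},\qquad
  F:=e^{-f}\bigl(\one_{A^c}+e^{-3}\one_A\bigr).
\]
Since $f$ is even, $\int F_1=\int F_2=q(t)$. Hence $q(t)\le\frac18+e^{-3}<\frac14$.

The same inequality, applied to the restrictions of $e^{-f}$ to the half-spaces $\{\langle\eta,\cdot\rangle\ge s\}$, shows that $q$ is log-concave. As $q(0)=\frac12$, it follows that $q(s)\le\frac12\,2^{-s/t}$ for $s\ge t$. Therefore
\[
  \Var(\langle\eta,X\rangle)=\int_0^\infty4s\,q(s)\,ds
  \le t^2+\int_0^\infty 2s\,2^{-s/t}\,ds\le6t^2.\qedhere
\]
\end{proof}

\subsection{Anderson's inequality}

Integrals over a subspace are taken with respect to its Lebesgue measure, which is a point mass for the subspace $\{0\}$.

\begin{lem}\label{lem:anderson}
Let $h$ be an even log-concave function on $\R^n$.
\begin{enumerate}
\item[(i)] For every linear subspace $W$, every $x\in\R^n$ and every $0\le\theta<1$,
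\[
  \int_W h(w+x)\,dw\le\int_W h(w+\theta x)\,dw.
\]
\item[(ii)] For every linear $\ell:\R^n\to\R$ and every Borel $k:\R\to[0,\infty)$,
\[
  \int k(2\ell(x))h(x)\,dx\ge\frac12\int k(\ell(x))h(x)\,dx.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) By monotone convergence we may assume that $h$ vanishes outside a ball centered at the origin. Apply the Pr\'ekopa--Leindler inequality on $W$, with $\lambda=\frac{1-\theta}2$, to $F_1=h(\cdot+x)$, $F_2=h(\cdot-x)$ and $F=h(\cdot+\theta x)$. Evenness gives $\int F_1=\int F_2$.

(ii) This is trivial if $\ell=0$. Otherwise let $g(s)$ be the integral of $h$ over $\{\ell=s\}$. Part~(i) gives $g(s/2)\ge g(s)$, so
\[
  \int k(2s)g(s)\,ds=\frac12\int k(s)g(s/2)\,ds\ge\frac12\int k(s)g(s)\,ds.\qedhere
\]
\end{proof}

\section{Random surface preliminaries}\label{sec:prelim}

For an integer $R\ge1$, let $B_R^d$ be the nearest-neighbor graph on $\{0,\dots,R\}^d$, with \emph{marked corners} $a:=\zero$ and $b:=(R,0,\dots,0)$. Call a random set $\omega$ of edges of a finite graph \emph{dense} if
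\begin{equation}\label{eq:dense}
  \P(E'\cap\omega=\varnothing)\le10^{-6|E'|}\qquad\text{for every set $E'$ of edges}.
\end{equation}
No independence is assumed, and the property passes to subgraphs.

\subsection{Bond percolation on a square}

For an edge $e$ of $B_R^2$ with midpoint $(x,y)$, let
\[
  r(e):=\max\bigl\{\min\{x,R-x\},\,y\bigr\}\ge\tfrac12
\]
be the $\ell^\infty$ distance from the midpoint to $\{a,b\}$.

\begin{lem}\label{lem:planar}
Let $\omega$ be a dense set of edges of $B_R^2$. With probability at least $\frac{15}{16}$,
\begin{equation}\label{eq:planar}
  |\chi(b)-\chi(a)|\le2\sum_{e\in\omega}\frac{|\nabla_e\chi|}{r(e)}
  \qquad\text{for all $\chi:V(B_R^2)\to\R$}.
\end{equation}
\end{lem}

\begin{proof}
A \emph{contour} of length $m$ is a sequence of distinct edges $e_1,\dots,e_m$ such that $e_1$ lies on the bottom side of $B_R^2$, $e_m$ lies on one of the other three sides, and consecutive edges border a common unit square. The midpoints of these edges form a set of $\ell^\infty$ diameter at most $m$. This set meets the bottom side, and either it meets the left or right side, or else $R\le m$. In each case $r(e_i)\le m$ for all $i$.

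In particular there are at most $2m$ choices for $e_1$, and so at most $2m\cdot6^{m-1}\le12^m$ contours of length $m$. By~\eqref{eq:dense}, a given one has at least $m/2$ edges outside $\omega$ with probability at most $2^m10^{-3m}$. Since $\sum_{m\ge1}(24\cdot10^{-3})^m<\frac1{16}$, with probability at least $\frac{15}{16}$ every contour $\gamma$ has at least half of its edges in $\omega$, and hence satisfies
\begin{equation}\label{eq:contour}
  \sum_{e\in\gamma\cap\omega}\frac1{r(e)}\ge\frac12.
\end{equation}

Assume that this event occurs. Fix $\chi$ and a level $s$ strictly between $\chi(a)$ and $\chi(b)$. Let $\Gamma_s$ be the set of edges with exactly one endpoint in $\{\chi>s\}$. Then $\Gamma_s$ contains a contour. Indeed, consider the planar dual of $\Gamma_s$, with the outer face split into one vertex for the bottom side and one for the other three sides. Every unit square has even degree. The bottom vertex has odd degree, as the bottom side leads from $a$ to $b$. The two outer vertices are therefore joined by a path.

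Thus~\eqref{eq:contour} holds with $\Gamma_s$ in place of $\gamma$. Integrating over $s$ gives~\eqref{eq:planar}, because the levels $s$ with $e\in\Gamma_s$ have measure at most $|\nabla_e\chi|$.
\end{proof}

\subsection{Energy estimate via planar sheets}

\begin{lem}\label{lem:energy}
There is an absolute constant $C_0$ with the following property. If $d\ge2$ and $\omega$ is a dense set of edges of $B_R^d$, then with probability at least $\frac78$,
\begin{equation}\label{eq:energy}
  (\chi(b)-\chi(a))^2\le C_0\,\rho_d(R)\sum_{e\in\omega}(\nabla_e\chi)^2
  \qquad\text{for all $\chi:V(B_R^d)\to\R$}.
\end{equation}
\end{lem}

\begin{proof}
For an edge $e$ of $B_R^2$ with midpoint $(x,y)$, put $j(e):=\lfloor y\rfloor$. The edge is determined by $j(e)$ and $x\in\frac12\Z$, and $4r(e)\ge1+j(e)+\min\{x,R-x\}$. Hence, for $0\le j\le R$,
\begin{equation}\label{eq:row}
  \sum_{e:\,j(e)=j}\frac1{r(e)^2}\le\sum_{i\ge0}\frac{32}{(1+j+i/2)^2}\le\frac{96}{1+j}.
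\end{equation}
For $d=2$ the lemma now follows from~\eqref{eq:planar} and the Cauchy--Schwarz inequality.

Let $d\ge3$. For $u\in[0,1)$ define
\[
  \iota_u(i,j):=(i,\,k_j,\,j-k_j,\,0,\dots,0),\qquad k_j:=\lfloor(1+j)u\rfloor.
\]
Since $k_0=0$ and $k_{j+1}-k_j\in\{0,1\}$, this embeds $B_R^2$ as a subgraph of $B_R^d$ and preserves the marked corners. If $\iota_u(e)=e'$, then $e'$ alone determines both $e$ and $k_{j(e)}$. For uniformly distributed $u$, the integer $k_j$ is uniform on $\{0,\dots,j\}$. Consequently, every function $g$ on $E(B_R^d)$ satisfies
\begin{equation}\label{eq:spread}
  \sum_{e\in E(B_R^2)}(1+j(e))\int_0^1g(\iota_u(e))^2\,du\le\sum_{e'\in E(B_R^d)}g(e')^2.
\end{equation}

For each $u$ the set $\iota_u^{-1}(\omega)$ is dense. By Lemma~\ref{lem:planar} and Markov's inequality, with probability at least $\frac78$ it satisfies~\eqref{eq:planar} for a set of $u$ of measure at least $\frac12$. On this event, given $\chi$, apply~\eqref{eq:planar} to $\chi\circ\iota_u$ and integrate over these $u$. With $g(e'):=|\nabla_{e'}\chi|\one_{\{e'\in\omega\}}$ we obtain
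\[
  |\chi(b)-\chi(a)|\le4\sum_{e\in E(B_R^2)}\frac1{r(e)}\int_0^1g(\iota_u(e))\,du.
\]
The Cauchy--Schwarz inequality and~\eqref{eq:spread} then give
\[
  (\chi(b)-\chi(a))^2\le16\Biggl(\sum_{e\in E(B_R^2)}\frac1{(1+j(e))\,r(e)^2}\Biggr)\sum_{e'\in\omega}(\nabla_{e'}\chi)^2.
\]
By~\eqref{eq:row}, the sum in parentheses is at most $96\sum_{j\ge0}(1+j)^{-2}<\infty$.
\end{proof}

\subsection{The joint distribution of gradients}

Adding a constant to $U$ does not change the random surface, and replacing $U$ by $U(\lambda\,\cdot)$ divides the surface by $\lambda$. Since $U$ is continuous at $0$, we may assume from now on that
\begin{equation}\label{eq:normalization}
  U(0)=0\qquad\text{and}\qquad U(2)\le\log2.
\end{equation}
In particular $U\ge0$. Call an edge \emph{free} if it has an endpoint outside $V_0$.

\begin{lem}\label{lem:gradients}
Let $\varphi$ be the random surface on $(G,V_0)$, where $G$ has maximal degree at most $2d$. For every Borel set $S=-S\subseteq\R$ and every set $E'$ of free edges,
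\[
  \P(\nabla_e\varphi\in S\text{ for all }e\in E')\le
  \Bigl(16^d\int_S\exp(-U(s))\,ds\Bigr)^{|E'|/(4d)}.
\]
\end{lem}

\begin{proof}
Each edge meets fewer than $4d$ others, so $E'$ contains a matching $M$ with $|M|\ge|E'|/(4d)$. The lemma is trivial if the quantity in parentheses exceeds $1$. It therefore suffices to show that $(\nabla_e\varphi)_{e\in M}$ has a density $p$ satisfying
\begin{equation}\label{eq:density}
  p(y)\le p(0)\prod_{e\in M}\exp(-U(y_e))\qquad\text{and}\qquad p(0)\le16^{d|M|}.
\end{equation}

Orient each $e\in M$ so that its first endpoint $x_e$ lies outside $V_0$. For $y\in\R^M$ let $\xi_y\in\Omega$ equal $y_e$ at each $x_e$ and vanish elsewhere. As $M$ is a matching, $\nabla_e\xi_y=y_e$ for $e\in M$. Put
\[
  W:=\{\psi\in\Omega:\nabla_e\psi=0\text{ for all }e\in M\}.
\]
The map $(\psi,y)\mapsto\psi+\xi_y$ is a linear bijection from $W\times\R^M$ to $\Omega$. So, with a suitable normalization of Lebesgue measure on $W$,
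\[
  p(y)=\int_W\exp(-H(\psi+\xi_y))\,d\psi.
\]
The first inequality in~\eqref{eq:density} now follows from Lemma~\ref{lem:anderson}(i), applied on $\Omega$ with $\theta=0$, $x=\xi_y$ and $h(\psi)=\exp(-\sum_{e\notin M}U(\nabla_e\psi))$.

For the second, let $N$ be the set of edges incident to one of the vertices $x_e$, so that $|N|\le2d|M|$. Let $y\in[0,1]^M$. The gradient of $\xi_y$ vanishes outside $N$ and is at most $1$ in absolute value on $N$. By convexity and~\eqref{eq:normalization}, $U(s+z)\le U(2s)+\log2$ whenever $|z|\le1$. Hence
\[
  p(y)\ge2^{-|N|}\int_W\exp\Bigl(-\sum_{e\in N}U(2\nabla_e\psi)-\sum_{e\notin N}U(\nabla_e\psi)\Bigr)d\psi\ge4^{-|N|}p(0).
\]
In the last step we replaced $2\nabla_e\psi$ by $\nabla_e\psi$ for one edge $e\in N$ at a time. Each replacement costs a factor of at most $2$, by Lemma~\ref{lem:anderson}(ii) applied on $W$ with $\ell=\nabla_e$, $k=\exp(-U)$ and $h$ the product of the other factors. Integrating over $y\in[0,1]^M$ gives $p(0)\le4^{|N|}\le16^{d|M|}$.
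\end{proof}

\section{Proofs of the results on random surfaces}\label{sec:proofs}

\subsection{The key lemma}

Both theorems follow from a bound on the height difference along one side of a cube.

\begin{lem}\label{lem:key}
Let $d\ge2$ and let $\varphi$ be the random surface on $(G,V_0)$, where $G$ has maximal degree at most $2d$. Suppose that $G$ contains a copy of $B_R^d$ as a subgraph, with marked corners $a$ and $b$. Then
\[
  \Var(\varphi(b)-\varphi(a))\le C(d,U)\,\rho_d(R).
\]
\end{lem}

\subsection{Deduction of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $v^{(i)}:=(v_1,\dots,v_i,0,\dots,0)$, so that $v^{(0)}=\zero$ and $v^{(d)}=v$. If $v_i\ne0$, then $v^{(i-1)}$ and $v^{(i)}$ are the marked corners of a copy of $B_{|v_i|}^d$ in the torus, since $|v_i|<2L$. Lemma~\ref{lem:key} gives
\[
  \Var(\varphi(v))\le d\sum_{i=1}^d\Var\bigl(\varphi(v^{(i)})-\varphi(v^{(i-1)})\bigr)
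  \le d^2\,C(d,U)\,\rho_d(\|v\|_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
The box contains $v+\{-R,\dots,R\}^d$, and some $a\in V_0$ is reached from $v$ by $R$ steps in one coordinate direction. Apply Lemma~\ref{lem:key} with this $a$ and with $b=v$.
\end{proof}

\subsection{Proof of the key lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For $s$ with $U(s)<\infty$, put
\[
  D_s(z):=\tfrac12\bigl(U(s+z)+U(s-z)\bigr)-U(s).
\]
The function $D_s$ is even, convex and zero at the origin. It is therefore non-negative and non-decreasing in $|z|$, and $D_s(z)\ge\kappa D_s(z/\kappa)$ for $\kappa\ge1$. For $\delta>0$ let
\[
  S_\delta:=\{s\ :\ U(s)<\infty\text{ and }D_s(z)<\delta z^2\text{ for some }0<z\le1\}.
\]
This set is symmetric. It is Borel, since by monotonicity $z$ may be taken rational.

If $U''(s)>0$, then $D_s(z)/z^2$ has a positive limit as $z\to0$. By the monotonicity of $D_s$, this ratio is then bounded away from zero on $(0,1]$, so $s\notin S_\delta$ for all small $\delta$. By~\eqref{eq:assumption} and dominated convergence we may fix $\delta\in(0,1]$, depending only on $d$ and $U$, such that
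\[
  16^d\int_{S_\delta}\exp(-U(s))\,ds\le10^{-24d}.
\]

For $\psi\in\Omega$, let $\omega(\psi)$ consist of all edges of $G$ except the free edges $e$ with $\nabla_e\psi\in S_\delta$. By Lemma~\ref{lem:gradients}, $\omega(\varphi)$ is dense. Let $A$ be the set of $\psi\in\Omega$ such that $H(\psi)<\infty$ and $\omega(\psi)\cap E(B_R^d)$ satisfies~\eqref{eq:energy}. By Lemma~\ref{lem:energy}, $\P(\varphi\in A)\ge\frac78$.

Now let $\psi\in A$, and let $\chi\in\Omega$ satisfy
\[
  \chi(b)-\chi(a)\ge t:=\frac3\delta\sqrt{C_0\,\rho_d(R)}.
\]
By~\eqref{eq:energy}, the number $\kappa:=\bigl(\sum_{e\in\omega(\psi)}(\nabla_e\chi)^2\bigr)^{1/2}$ is at least $3/\delta\ge1$. For each $e\in\omega(\psi)$ we have $|\nabla_e\chi|\le\kappa$, and either $\nabla_e\psi\notin S_\delta$, or $e$ is not free and $\nabla_e\chi=0$. Therefore
\begin{align*}
  \tfrac12\bigl(H(\psi+\chi)+H(\psi-\chi)\bigr)-H(\psi)
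  &=\sum_{e\in E(G)}D_{\nabla_e\psi}(\nabla_e\chi)\\
  &\ge\kappa\sum_{e\in\omega(\psi)}D_{\nabla_e\psi}\Bigl(\frac{\nabla_e\chi}\kappa\Bigr)
  \ge\delta\kappa\ge3.
\end{align*}
Proposition~\ref{prop:concentration}, applied on $\Omega$ to the linear function $\chi\mapsto\chi(b)-\chi(a)$, yields
\[
  \Var(\varphi(b)-\varphi(a))\le6t^2=\frac{54\,C_0}{\delta^2}\,\rho_d(R).\qedhere
\]
\end{proof}

\end{document}
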